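\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{\textbf{The orders of circulant graphs with zero transfer}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we determine the orders of all connected mixed circulant graphs with zero transfer, that is, with two vertices whose quantum walk amplitude vanishes at all times. Such a graph of order $n$ exists unless $n$ is $1$, $2$, $4$, an odd prime power, a product of two primes greater than $3$, or three times a Fermat prime. We also prove that an integer $d\ge2$ is the order of the difference of two such vertices in some connected mixed circulant graph if and only if $d$ is not a prime greater than $3$. In both results the graphs can be chosen oriented, and for squarefree $n$ we find all possible pairs $(n,d)$. Finally, we settle the parity conjecture of Song and Lin for every order $n\equiv2\pmod4$, $n\ge6$: it holds exactly when $n/2$ is a prime power, and so it first fails at $n=30$.
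\end{abstract}

\section{Introduction}

A continuous-time quantum walk describes the motion of an excitation through a network of coupled qubits. Since the work of Bose~\cite{Bo03}, much of the theory has concerned perfect state transfer, in which the excitation reaches a prescribed vertex with certainty (see~\cite{Go12}). Zero transfer is the opposite extreme: the excitation can never be observed at the prescribed vertex. In a connected graph this requires the walks of each length between the two vertices to cancel. Such cancellation becomes possible when some edges are directed and the walk is generated by the Hermitian adjacency matrix.

Zimbor\'as et al.~\cite{Z13} observed that complex phases can suppress all transport between antipodal vertices of an even cycle. Sett, Pan, Falloon, and Wang~\cite{SPFW19} studied the effect under the name of zero transfer, and Chaves, Chagas, and Coutinho~\cite{CCC23} proved that it occurs in every even cycle whose unit weights have product $-1$.

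The closest earlier work is that of Song and Lin~\cite{SL26} on connected oriented circulant graphs. They excluded prime orders and gave criteria and examples for even orders. By computer search they excluded the orders $9$ and $15$ and found examples of order $21$. They conjectured that, for $n\equiv2\pmod4$, zero transfer between $0$ and $v$ in $\ZZ_n$ forces $v$ to be odd~\cite[Conjecture~4.1]{SL26}. They also asked for an explanation of the reduced residue systems that appear in their tables.

Our goal is to decide the existence problem for every order, for mixed as well as oriented circulant graphs. Theorem~\ref{thm:orders} lists the orders that admit zero transfer. Examples of all even orders $n\ge6$ are already contained in~\cite{CCC23,SL26}, so the new content of this theorem concerns odd orders. Theorem~\ref{thm:differences} lists the possible orders of the difference of the two vertices. In particular, this difference never has prime order $p\ge5$, whatever the order of the graph; the theorem of~\cite{SL26} gives this for oriented graphs with $n=p$. Theorem~\ref{thm:parity} decides the parity conjecture for each $n$. Theorem~\ref{thm:generators} finds the orders for which zero transfer can occur at the reduced residues, and Theorem~\ref{thm:squarefree} finds all possible zero transfer vertices when $n$ is squarefree.

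Section~\ref{sec:pre} fixes notation and recalls the spectral criterion. Section~\ref{sec:obs} proves the nonexistence results, all of which hold for mixed graphs. Section~\ref{sec:con} constructs oriented graphs in the remaining cases and deduces the classifications. No proof depends on a computer search.

\section{Definitions and Preliminaries}\label{sec:pre}

Throughout, $G$ is a cyclic group of order $n$. We write $G$ multiplicatively, except when we name its elements as residues in $\ZZ_n$. Let $\cC\subseteq G\setminus\{1\}$. The \textbf{mixed circulant graph} with \textbf{connection set} $\cC$ has vertex set $G$ and an arc from $a$ to $b$ whenever $a^{-1}b\in\cC$, two opposite arcs being regarded as an undirected edge. It is \textbf{oriented} if $\cC\cap\cC^{-1}=\emptyset$.

For $\alpha$ in the group ring $\CC[G]$, let $[g]\alpha$ be the coefficient of $g$. For a subgroup $P$, put $\underline P=\sum_{g\in P}g$. The \textbf{symbol} of the graph is the element $h\in\ZZ[\ii][G]$ given by
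\[
[g]h=\begin{cases}
1, & g\in\cC\cap\cC^{-1},\\
\ii, & g\in\cC\setminus\cC^{-1},\\
-\ii, & g\in\cC^{-1}\setminus\cC,\\
0, & \text{otherwise}.
\end{cases}
\]
Thus $[g^{-1}]h=\overline{[g]h}$. The graph is connected if and only if the support of $h$ generates $G$, and we then call $h$ a \textbf{connected symbol}.

The \textbf{Hermitian adjacency matrix}~\cite{GM17,LL15} has entries $H_{a,b}=[a^{-1}b]h$. There is \textbf{zero transfer} between $a$ and $b$ if $\exp(-\ii tH)_{a,b}=0$ for all real $t$. For any $\alpha\in\CC[G]$, define
\[
S(\alpha)=\{v\in G:\ [v]\alpha^k=0\text{ for all }k\ge0\}.
\]
By Taylor expansion, there is zero transfer between $a$ and $b$ if and only if $a^{-1}b\in S(h)$. We call $S(h)$ the \textbf{zero transfer set}. It contains neither the identity nor any element of the support of $h$.

Extend each character $\chi$ of $G$ linearly to $\CC[G]$. The numbers $\chi(\alpha)$ are the \textbf{eigenvalues} of $\alpha$, and we put $M_\theta=\{\chi:\chi(\alpha)=\theta\}$. The eigenvalues of a symbol are real. The following lemma is the group ring form of~\cite[Lemma~4.2 and Theorem~3.3]{SL26}.

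\begin{lem}\label{lem:criterion}
Let $\alpha\in\CC[G]$ and $v\in G$.
\begin{enumerate}[label=\bf(\roman*)]
\item We have $v\in S(\alpha)$ if and only if $\sum_{\chi\in M_\theta}\chi(v)=0$ for every eigenvalue $\theta$.
\item If the coefficients of $\alpha$ are nonnegative reals and $v$ lies in the subgroup generated by the support of $\alpha$, then $v\notin S(\alpha)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fourier inversion gives $n\,[v]\alpha^k=\sum_\theta\theta^k\sum_{\chi\in M_\theta}\overline{\chi(v)}$. The Vandermonde matrix of the distinct eigenvalues is invertible, which proves (i). In (ii), $v$ is a product of $k$ elements of the support for some $k\ge0$, and then $[v]\alpha^k>0$.
\end{proof}

We record two consequences of the irreducibility of the cyclotomic polynomials $\Phi_d$. The first is a known property of the zeros of idempotents (see~\cite[Lemma~1]{SO20}) and was anticipated in~\cite[Section~5]{SL26}. The second is the standard description of vanishing sums of roots of unity of prime power order (see~\cite{LL00}). We write $\omega_d=\exp(2\pi\ii/d)$.

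\begin{lem}\label{lem:balance}
Let $\alpha\in\CC[G]$, and let $v\in S(\alpha)$ have order $d$.
\begin{enumerate}[label=\bf(\roman*)]
\item Every element of order $d$ belongs to $S(\alpha)$.
\item If $d$ is a power of a prime $p$, then for all $\theta$ and $\xi$, the set $M_\theta$ contains as many characters with $\chi(v)=\xi$ as with $\chi(v)=\omega_p\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $\theta$, let $N_j$ count the $\chi\in M_\theta$ with $\chi(v)=\omega_d^j$, and put $F(X)=\sum_{j=0}^{d-1}N_jX^j$. By Lemma~\ref{lem:criterion}(i), $\Phi_d$ divides $F$. Hence $\sum_{\chi\in M_\theta}\chi(v^t)=F(\omega_d^t)=0$ whenever $\gcd(t,d)=1$, which proves (i). If $d$ is a power of $p$, then $\Phi_d=\sum_{j=0}^{p-1}X^{jd/p}$ and $\deg(F/\Phi_d)<d/p$. Thus $N_j$ has period $d/p$, which proves (ii).
\end{proof}

Finally, let $K=\QQ(\ii)$. If $4\nmid n$, then the Galois group of $K(\omega_n)/K$ consists of all maps $\sigma_t:\omega_n\mapsto\omega_n^t$ with $\gcd(t,n)=1$, and
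\begin{equation}\label{eq:galois}
\sigma_t(\chi(\alpha))=\chi^t(\alpha)\qquad\text{for all }\alpha\in K[G].
\end{equation}
As $t$ varies, $\chi^t$ runs through all characters of the same order as $\chi$.

\section{Obstructions to zero transfer}\label{sec:obs}

We begin with an element of odd prime order in the zero transfer set. Its presence forces the symbol to be almost constant on cosets. The decomposition~\eqref{eq:ma} below is of the kind used in Ma's lemma on difference sets (see~\cite{Sch02}); we derive it directly.

\begin{prop}\label{prop:rigid}
Let $h$ be a symbol, and let $v\in S(h)$ have odd prime order $p$. Write $n=p^am$ with $p\nmid m$, let $Q$ be the subgroup of order $m$, and put $P=\gen v$. Then $[g]h=[g']h$ whenever $gP=g'P$ and $g,g'\notin Q$.
\end{prop}

\begin{proof}
Let $L_c$ be the subgroup of order $p^c$, so that $G=L_a\times Q$ and $P=L_1$. We prove the following statement by downward induction on $c$:
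\begin{equation}\label{eq:induction}
[g]h=[g']h\quad\text{whenever }gP=g'P\text{ and }g,g'\notin L_cQ.
\end{equation}
It is vacuous for $c=a$, and the case $c=0$ is the proposition.

Assume~\eqref{eq:induction} for some $c\ge1$. Since $P\le L_cQ$, we can write $h=h'+\underline P\,r$, where $h'$ is the restriction of $h$ to $L_cQ$ and $r\in\ZZ[\ii][G]$. Put
\[
R=\ZZ[\ii,\omega_m],\qquad \cO=R[\omega_{p^a}],\qquad \cO'=R[\omega_{p^{c-1}}].
\]
Let $\chi$ be any character with $\chi(v)\ne1$. By Lemma~\ref{lem:balance}(ii), there is a character $\chi'$ with $\chi'(v)=1$ and $\chi'(h)=\chi(h)$. On $L_cQ$, the character $\chi'$ factors through a group of order $p^{c-1}m$. Since $\chi(\underline P)=0$ and $\chi'(\underline P)=p$, we obtain
\[
\chi(h')=\chi'(h')+p\,\chi'(r)\in\cO'+p\cO.
\]

Write $h'=\sum_{y\in Q}h_y\,y$ with $h_y\in\ZZ[\ii][L_c]$, and fix a faithful character $\lambda$ of $L_a$. For each character $\psi$ of $Q$, the character $\lambda\psi$ of $G$ is nontrivial at $v$. Hence
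\[
m\,\lambda(h_y)=\sum_\psi\psi(y)^{-1}(\lambda\psi)(h')\in\cO'+p\cO.
\]
As $p\lambda(h_y)\in p\cO$ and $\gcd(m,p)=1$, it follows that $\lambda(h_y)\in\cO'+p\cO$.

Now $\lambda$ maps $R[L_a]$ onto $\cO$ and $R[L_{c-1}]$ onto $\cO'$. Since $p\nmid4m$, the monic polynomial $\Phi_{p^a}$ is irreducible over $\QQ(\ii,\omega_m)$, so the kernel of $\lambda$ in $R[L_a]$ is generated by $\underline P$. Therefore
\begin{equation}\label{eq:ma}
h_y=\alpha+p\beta+\underline P\,\gamma,\qquad \alpha\in R[L_{c-1}],\quad\beta,\gamma\in R[L_a].
\end{equation}
Let $u,u'\in L_c\setminus L_{c-1}$ lie in the same coset of $P$, and put $\delta=[uy]h-[u'y]h$. By~\eqref{eq:ma}, $\delta\in pR$. Thus $\delta/p$ is an algebraic integer in $K$, that is, a Gaussian integer. Since $|\delta|\le2<p$, we have $\delta=0$. Together with the induction hypothesis, this proves~\eqref{eq:induction} for $c-1$.
\end{proof}

Combining this proposition with a count of walks of length two, we obtain an obstruction that holds for every $n$.

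\begin{thm}\label{thm:prime}
The zero transfer set of a connected mixed circulant graph contains no element of prime order $p\ge5$.
\end{thm}

\begin{proof}
Suppose that $v\in S(h)$ has order $p$, and keep the notation of Proposition~\ref{prop:rigid}. By Lemma~\ref{lem:balance}(i), $P\setminus\{1\}\subseteq S(h)$. Hence
\[
0=\sum_{u\in P\setminus\{1\}}[u]h^2=\sum_{D\in G/P}\ \sum_{\substack{g,g'\in D\\ g\ne g'}}[g]h\cdot\overline{[g']h}.
\]
A coset $D$ contains at most one element of $Q$, and $h$ has a constant coefficient $c$ on $D\setminus Q$. So the coefficients on $D$ are $e,c,\dots,c$, where $e=c$ if $D\cap Q=\emptyset$. The contribution of $D$ to the sum is
\[
(p-1)\bigl((p-2)|c|^2+2\operatorname{Re}(e\bar c)\bigr).
\]
This is zero if $c=0$. Otherwise $|c|=1\ge|e|$, and it is at least $(p-1)(p-4)>0$. Thus $c=0$ for every $D$. Then $h$ is supported on $Q$, contrary to connectedness.
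\end{proof}

We next treat the orders $p^a$ and $2p^a$ together.

\begin{thm}\label{thm:power}
Let $n=p^a$ or $n=2p^a$, where $p$ is an odd prime and $a\ge1$. Then the zero transfer set of a connected mixed circulant graph of order $n$ contains no element of odd order.
\end{thm}

\begin{proof}
Write $n=\varepsilon p^a$ with $\varepsilon\in\{1,2\}$, and suppose that $v\in S(h)$ has order $p^b$, where $1\le b\le a$. Put $c=a-b$. Let $W$ be the subgroup of index $p$, and let $h^\circ$ be the restriction of $h$ to $G\setminus W$. We show that $\chi(h^\circ)=0$ for every character $\chi$. This gives $h^\circ=0$, contrary to connectedness.

\smallskip
\textbf{Case 1:} $\chi(v^p)\ne1$. Then $\chi(v)$ has order $p^j$ with $j\ge2$. Put $s=j+c$ and $\theta=\chi(h)$. Since $v$ is the $p^c$-th power of a generator of the Sylow $p$-subgroup, every character whose value at $v$ has order $p^j$ has order $p^s$ or $2p^s$.

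By Lemma~\ref{lem:balance}(ii), $M_\theta$ contains $p$ characters whose values at $v$ are $\omega_p^k\chi(v)$ for $0\le k<p$. All these values have order $p^j$. As $p\ge3$, two of the characters have the same order, so they are $\chi_1$ and $\chi_1^t$ with $\gcd(t,n)=1$. The quotient $\chi_1(v)^{t-1}$ of their values has order $p$, whence
\[
t\equiv1\pmod{p^{j-1}},\qquad t\not\equiv1\pmod{p^j}.
\]
Since $p$ is odd and $j\ge2$, the map $\sigma_t$ generates the Galois group of $K(\omega_n)=K(\omega_{p^a})$ over $K(\omega_{p^{j-1}})$. By~\eqref{eq:galois}, it fixes $\theta$. Hence $\theta$ belongs to $F=K(\omega_{p^{s-1}})$.

The values of $\chi$ on $W$ also lie in $F$, so $\chi(h^\circ)\in F$. For $g\notin W$, the value $\chi(g)$ is, up to sign, a primitive $p^s$-th root of unity. Its trace from $K(\omega_{p^s})$ to $F$ is zero, because $s\ge2$. Taking the trace of $\chi(h^\circ)$ gives $p\,\chi(h^\circ)=0$.

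\smallskip
\textbf{Case 2:} $\chi(v^p)=1$. Such characters factor through $\tilde G=G/\gen{v^p}$, which has order $\varepsilon p^{c+1}$. Let $\tilde h$ and $\tilde v$ be the images of $h$ and $v$. Then $\tilde v$ has order $p$. Each of its preimages generates $\gen v$, so it lies in $S(h)$ by Lemma~\ref{lem:balance}(i). Therefore $\tilde v\in S(\tilde h)$.

Let $X_d$ be the set of characters of $\tilde G$ of order $d$, and let $Y$ be the set of characters $\psi$ of $\tilde G$ with $\psi(\tilde h)\in\QQ$. By~\eqref{eq:galois}, $Y$ is a union of sets $X_d$. It contains the $\varepsilon$ characters of order at most $2$, since their eigenvalues are real and lie in $K$. For $d$ dividing $|\tilde G|$, we have
\[
\sum_{\psi\in X_d}\psi(\tilde v)=
\begin{cases}
\varphi(d), & p^{c+1}\nmid d,\\
-p^c, & p^{c+1}\mid d,
\end{cases}
\]
and Euler's function $\varphi(d)$ is even for $d>2$. There are $\varepsilon$ sets $X_d$ of the second kind; suppose that $k$ of them lie in $Y$. Summing Lemma~\ref{lem:criterion}(i) over the rational eigenvalues gives
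\[
0=\sum_{\psi\in Y}\psi(\tilde v)=\varepsilon+2N-kp^c
\]
for some integer $N\ge0$. Hence $1\le k\le\varepsilon$ and $k\equiv\varepsilon\pmod2$, so $k=\varepsilon$. In other words, $Y$ contains every $\psi$ with $\psi(\tilde v)\ne1$. By Lemma~\ref{lem:balance}(ii), each eigenvalue of $\tilde h$ is attained at such a character. Thus all eigenvalues of $\tilde h$ are rational.

By~\eqref{eq:galois}, we now have $\psi^{-1}(\tilde h)=\psi(\tilde h)$ for all $\psi$, so $[g]\tilde h=[g^{-1}]\tilde h=\overline{[g]\tilde h}$ for all $g\in\tilde G$. The coefficients of $h$ have nonnegative real parts, and therefore those of $\tilde h$ are nonnegative reals. By Lemma~\ref{lem:criterion}(ii), the support of $\tilde h$ contains no element of order divisible by $p$. In particular, it lies in $W/\gen{v^p}$. The image of $h^\circ$ is the restriction of $\tilde h$ to the complement of this subgroup, so it is zero. Hence $\chi(h^\circ)=0$.
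\end{proof}

The last obstruction concerns products of two primes. Its proof uses the classical argument that cospectral circulants of prime order differ by a multiplier (see Elspas and Turner~\cite{ET70}). We write $\alpha^{(t)}$ for the image of $\alpha$ under the linear extension of $g\mapsto g^t$. Recall that a \textbf{Fermat prime} is an odd prime $q$ such that $q-1$ is a power of $2$.

\begin{thm}\label{thm:pq}
Let $h$ be a connected symbol on a cyclic group of order $pq$, where $p<q$ are primes.
\begin{enumerate}[label=\bf(\roman*)]
\item The set $S(h)$ contains no generator of $G$.
\item If $p$ is odd and $S(h)\ne\emptyset$, then $p=3$ and $q$ is not a Fermat prime.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Suppose that $xy\in S(h)$, where $x$ and $y$ have orders $p$ and $q$. By Lemma~\ref{lem:balance}(i), no generator lies in the support of $h$. So $h=\alpha+\beta$, where $\alpha$ and $\beta$ are connected symbols on $\gen x$ and $\gen y$, and
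\[
[xy]\exp(-\ii th)=[x]\exp(-\ii t\alpha)\cdot[y]\exp(-\ii t\beta).
\]
Neither factor vanishes identically. For a group of odd prime order this follows from Theorem~\ref{thm:power}, and for $p=2$ it holds because $\alpha=x$. The factors are analytic in $t$, so their product does not vanish identically, a contradiction.

(ii) Let $v\in S(h)$. By (i) and Theorem~\ref{thm:prime}, $v$ has order $3$, so $p=3$. Let $Q$ be the subgroup of order $q$. Proposition~\ref{prop:rigid} gives $h=e+(v+v^2)c$ with $e,c\in\ZZ[\ii][Q]$, and $c\ne0$ by connectedness. Put
\[
A=e+2c,\qquad B=e-c.
\]
A character $\chi$ of $G$ with restriction $\psi$ to $Q$ has eigenvalue $\psi(A)$ if $\chi(v)=1$, and $\psi(B)$ if $\chi(v)=\omega_3$. By Lemma~\ref{lem:balance}(ii), $A$ and $B$ have the same multiset of eigenvalues on $Q$.

Since $Q$ has at least two nontrivial characters, there are a nontrivial $\psi$ and an integer $t$ prime to $q$ with $\psi(A)=\psi^t(B)$. By~\eqref{eq:galois}, this equality holds, with the same $t$, for all nontrivial $\psi$. Comparing the sums of all eigenvalues shows that it also holds for the trivial character. Hence
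\[
B^{(t)}=A=B+3c.
\]
In particular, $t\not\equiv1\pmod q$ and $B^{(t)}\equiv B\pmod3$.

Suppose that $q$ is a Fermat prime. The units modulo $q$ form a cyclic $2$-group, so $-1$ is a power of $t$ modulo $q$. Thus $B^{(-1)}\equiv B\pmod3$. For $y\in Q$ we have $[y^{-1}]B=\overline{[y]B}$, so $3$ divides $2\operatorname{Im}([y]B)$. As $|\operatorname{Im}([y]B)|\le2$, the coefficients of $B$ are real. The same then holds for $A=B^{(t)}$, for $c$ and $e$, and for $h$. So $h$ has coefficients in $\{0,1\}$, which contradicts Lemma~\ref{lem:criterion}(ii).
\end{proof}

\section{Existence of zero transfer on oriented circulant graphs}\label{sec:con}

In this section, we construct graphs that match the obstructions above. Call $f\in\ZZ[G]$ an \textbf{orientation} if its coefficients lie in $\{0,1,-1\}$ and $f^{(-1)}=-f$. Then $\ii f$ is the symbol of the oriented circulant graph with connection set $\{g:[g]f=1\}$, and $S(\ii f)=S(f)$.

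For a divisor $d$ of $n$, call the pair $(n,d)$ \textbf{realizable} if there is an orientation $f$ whose support generates $G$ and for which $S(f)$ contains an element of order $d$. By Lemma~\ref{lem:balance}(i), $S(f)$ then contains all elements of order $d$.

\begin{lem}\label{lem:lift}
Let $\pi:G'\to G$ be a surjective homomorphism of finite cyclic groups. Let $v\in G'$ have order $d'$, and let $\pi(v)$ have order $d$. If $(|G|,d)$ is realizable, then so is $(|G'|,d')$.
\end{lem}

\begin{proof}
Let $f$ realize $(|G|,d)$, and define an orientation $f'$ by $[g]f'=[\pi(g)]f$. Its support is the full preimage of a nonempty generating set, so it generates $G'$. By induction, $[g](f')^k=|\ker\pi|^{k-1}[\pi(g)]f^k$ for $k\ge1$. Since $v\ne1$, we get $v\in S(f')$.
\end{proof}

Our main construction adds two orientations that are supported on proper subgroups and have product zero.

\begin{lem}\label{lem:sum}
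Let $f_0$ be an orientation whose support generates a subgroup $B$, and let $P\le B$ satisfy $\underline P f_0=0$. Suppose that $G=\gen{B,x}$, where $x\notin B$ and $x^2\notin P$. Then
\[
f=f_0+\underline P\,(x-x^{-1})
\]
is an orientation whose support generates $G$, and $S(f)$ contains every element outside $B\cup\gen{P,x}$.
\end{lem}

\begin{proof}
The sets $B$, $Px$ and $Px^{-1}$ are pairwise disjoint, which gives the first assertion. Put $f_1=\underline P(x-x^{-1})$. Then $f_0f_1=0$, so $f^k=f_0^k+f_1^k$ for $k\ge1$. These two terms are supported on $B$ and $\gen{P,x}$, respectively.
\end{proof}

\begin{prop}\label{prop:sum}
The following pairs are realizable:
\begin{enumerate}[label=\bf(\roman*)]
\item $(n,m_1m_2)$ and $(n,n)$, where $n=m_1m_2m_3$ with $m_1,m_2,m_3>1$ pairwise coprime;
\item $(p^2q,p^2q)$, where $p$ and $q$ are distinct primes.
\end{enumerate}
\end{prop}

\begin{proof}
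In (i), we may assume that $m_1\ge3$, by exchanging $m_1$ and $m_2$ if necessary. Choose elements $x,y,w$ of the orders in the following table, and define $f_0$ as shown.
\begin{center}
\begin{tabular}{lcccl}
\toprule
Case & order of $x$ & order of $y$ & order of $w$ & $f_0$\\
\midrule
(i), $m_3\ge3$ & $m_1$ & $m_2$ & $m_3$ & $(w-w^{-1})\,\underline{\gen y}$\\[2pt]
(i), $m_3=2$ & $m_1$ & $m_2$ & $2$ & $(1-w)(y-y^{-1})$\\[2pt]
(ii), $p$ odd & $p^2$ & $q$ & $p$ & $(w-w^{-1})\,\underline{\gen y}$\\[2pt]
(ii), $p=2$ & $q$ & $4$ & $2$ & $y-y^{-1}$\\
\bottomrule
\end{tabular}
\end{center}
Put $P=\gen w$ and $B=\gen{w,y}$. In each row, $f_0$ is an orientation whose support generates $B$, and $\underline Pf_0=0$. Also $G=\gen{B,x}$, $x\notin B$ and $x^2\notin P$, so Lemma~\ref{lem:sum} applies. Both $B$ and $\gen{w,x}$ are proper subgroups, so $S(f)$ contains all generators of $G$. In (i), it also contains $xy$, which has order $m_1m_2$.
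\end{proof}

For $q=3$, the last row yields the connection set $\{2,3,8\}\subseteq\ZZ_{12}$ of~\cite[Example~2]{SL26}. We can now decide when zero transfer is possible on the reduced residue system.

\begin{thm}\label{thm:generators}
Let $n\ge2$. There is a connected mixed circulant graph on $\ZZ_n$ whose zero transfer set contains $\{v:\gcd(v,n)=1\}$ if and only if $n$ is neither a prime power nor a product of two primes. The graph can be chosen oriented.
\end{thm}

\begin{proof}
If $n$ is a prime power, then the support of a connected symbol $h$ contains a generator, and this generator is not in $S(h)$. Products of two distinct primes are excluded by Theorem~\ref{thm:pq}(i). Any other $n$ has a divisor $n_0$ of the form $pqr$ or $p^2q$ with distinct primes $p,q,r$. The pair $(n_0,n_0)$ is realizable by Proposition~\ref{prop:sum}, and then $(n,n)$ is realizable by Lemma~\ref{lem:lift}.
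\end{proof}

We turn to elements of prime power order. The examples in the next lemma are known (see~\cite{CCC23,Z13} and~\cite[Corollary~4.4]{SL26}); we include a short proof.

\begin{lem}\label{lem:two}
The pair $(n,2)$ is realizable if $n\equiv2\pmod4$ and $n\ge6$. The pair $(8,4)$ is also realizable.
\end{lem}

\begin{proof}
Let $x$ generate $G$. Since $n$ is even, $x\mapsto-x^{-1}$ defines an algebra automorphism $\tau$ of $\CC[G]$. If $n\equiv2\pmod4$, then $\tau$ fixes $f=x-x^{-1}$ and negates $x^{n/2}$, so $x^{n/2}\in S(f)$. If $n=8$, then $\tau$ fixes $f=(1-x^4)(x-x^{-1})$, so $[x^2]f^k=[x^6]f^k$. On the other hand, $x^4f=-f$ gives $[x^2]f^k=-[x^6]f^k$ for $k\ge1$. Thus $x^2\in S(f)$.
\end{proof}

\begin{lem}\label{lem:three}
The pair $(3m,3)$ is realizable in each of the following cases:
\begin{enumerate}[label=\bf(\roman*)]
\item $3\nmid m$, and there is a unit $t\not\equiv1\pmod m$ no power of which is $-1$ modulo $m$;
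\item $m=2q$, where $q\ge5$ is a prime.
\end{enumerate}
In particular, $(3q,3)$ is realizable for every prime $q\ge5$ that is not a Fermat prime.
\end{lem}

\begin{proof}
Let $x$ have order $3$.

(i) Let $y$ have order $m$, let $\ell\ge2$ be the multiplicative order of $t$ modulo $m$, and put $s_j=y^{t^j}-y^{-t^j}$ for $0\le j<\ell$. The $2\ell$ residues $\pm t^j$ are distinct, so
\[
f=-s_0+\sum_{j=2}^{\ell-1}s_j+(x+x^2)(s_0-s_1)
\]
is an orientation. Its support contains the generator $xy$. Put
\[
E=\tfrac13(1+x+x^2),\qquad A=\sum_{j=0}^{\ell-1}s_j-3s_1,\qquad B=\sum_{j=0}^{\ell-1}s_j-3s_0.
\]
Then $E^2=E$ and $f=EA+(1-E)B$, so $f^k=EA^k+(1-E)B^k$. Since $A$ is the image of $B$ under the automorphism $y\mapsto y^t$ of $\gen y$, we obtain
\[
[x]f^k=\tfrac13\bigl([1]A^k-[1]B^k\bigr)=0.
\]

(ii) Let $y$ and $z$ have orders $q$ and $2$, and put
\[
u=1-(x+x^2)(1+z),\qquad f=u\,(y-y^{-1}).
\]
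Then $f$ is an orientation whose support contains the generator $xzy$, and
\[
[x]f^k=[x]u^k\cdot[1](y-y^{-1})^k.
\]
The first factor vanishes for even $k$, because $u^2=5+4z$. The second vanishes for odd $k$, because inversion negates $(y-y^{-1})^k$.

For the last assertion, apply (i) with a unit $t$ of odd order greater than $1$ modulo $q$.
\end{proof}

\begin{ex}
In $\ZZ_{21}$, the choice $x=7$, $y=3$, $t=2$ in Lemma~\ref{lem:three}(i) gives $\cC=\{1,8,10,12,17,18\}$, one of the sets found by computer in~\cite[Table~1]{SL26}. In $\ZZ_{33}$, the choice $x=11$, $y=3$, $t=3$ gives $\cC=\{2,12,13,14,15,25,27,30\}$, with zero transfer between $0$ and $11$.
\end{ex}

The next lemma shows that Theorem~\ref{thm:prime} does not extend to higher powers of $p$.

\begin{lem}\label{lem:higher}
Let $p$ be an odd prime, let $b\ge2$, and let $q\equiv1\pmod p$ be a prime. Then $(p^bq,p^b)$ is realizable.
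\end{lem}

\begin{proof}
Let $x$ and $y$ have orders $p^b$ and $q$, and put $w=x^{p^{b-1}}$. Choose $t$ of multiplicative order $p$ modulo $q$. Since $b\ge2$, the assignments $x\mapsto xw$ and $y\mapsto y^t$ define an automorphism $\tau$ of $G$ that fixes $w$ and has order $p$. Put
\[
f=(w-w^{-1})\sum_{j=0}^{p-1}\tau^j\bigl(xy+x^{-1}y^{-1}\bigr).
\]
As $p$ is odd, the $2p$ elements $y^{\pm t^j}$ are distinct and $w\ne w^{-1}$. Hence $f$ is an orientation, and its support contains the generator $wxy$. Since $\tau(f)=f$ and $\tau^j(x)=xw^j$, the coefficient $[xw^j]f^k$ does not depend on $j$. Finally, $\underline{\gen w}f=0$, so for $k\ge1$ we have
\[
p\,[x]f^k=\sum_{j=0}^{p-1}[xw^j]f^k=[x]\bigl(\underline{\gen w}f^k\bigr)=0.\qedhere
\]
\end{proof}

Combining these constructions with Section~\ref{sec:obs}, we obtain the main results.

\begin{thm}\label{thm:orders}
For a positive integer $n$, the following statements are equivalent:
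\begin{enumerate}[label=\bf(\roman*)]
\item Some connected oriented circulant graph of order $n$ has zero transfer.
\item Some connected mixed circulant graph of order $n$ has zero transfer.
\item The integer $n$ is none of the following:
\begin{enumerate}[label=\rm(\alph*)]
\item $1$, $2$ or $4$;
\item a power of an odd prime;
\item $pq$, where $p,q\ge5$ are distinct primes;
\item $3q$, where $q\ge5$ is a Fermat prime.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
Oriented graphs are mixed graphs, so (i) implies (ii).

Assume (ii). Theorem~\ref{thm:power} excludes (b), and Theorem~\ref{thm:pq} excludes (c) and (d). A connected graph of order at most $2$ has no pair of distinct nonadjacent vertices. For $n=4$, both generators $x^{\pm1}$ lie in the support of $h$, so only $x^2$ could belong to $S(h)$. In that case $h=\gamma x+\bar\gamma x^{-1}$ with $\gamma\in\{1,\pm\ii\}$, and $[x^2]h^2=\gamma^2+\bar\gamma^2=\pm2$, a contradiction. Thus (iii) holds.

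Assume (iii). If $n$ is a prime power, then $8\mid n$, and (i) follows from Lemmas~\ref{lem:two} and~\ref{lem:lift}. If $n$ is a product of two distinct primes, then either $n=2q$, or $n=3q$ with $q\ge5$ not a Fermat prime. These cases are covered by Lemmas~\ref{lem:two} and~\ref{lem:three}. All other $n$ are covered by Theorem~\ref{thm:generators}.
\end{proof}

For instance, the odd orders below $100$ that admit zero transfer are
\[
21,\ 33,\ 39,\ 45,\ 57,\ 63,\ 69,\ 75,\ 87,\ 93,\ 99.
\]

\begin{thm}\label{thm:differences}
Let $d\ge2$. The zero transfer set of some connected mixed circulant graph contains an element of order $d$ if and only if $d$ is not a prime greater than $3$. The graph can be chosen oriented.
\end{thm}

\begin{proof}
Necessity is Theorem~\ref{thm:prime}. The pairs $(6,2)$ and $(21,3)$ are realizable by Lemmas~\ref{lem:two} and~\ref{lem:three}. If $d=2^b$ with $b\ge2$, apply Lemma~\ref{lem:lift} to the pair $(8,4)$, the reduction map $\ZZ_{2d}\to\ZZ_8$ and $v=2$. If $d=p^b$ with $p$ an odd prime and $b\ge2$, apply Lemma~\ref{lem:higher}; a suitable $q$ exists by Dirichlet's theorem. Otherwise $d=m_1m_2$ with coprime $m_1,m_2>1$, and Proposition~\ref{prop:sum}(i) applies with any prime $m_3\nmid d$.
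\end{proof}

The next theorem decides~\cite[Conjecture~4.1]{SL26} for each order.

\begin{thm}\label{thm:parity}
Let $n\equiv2\pmod4$ and $n\ge6$.
\begin{enumerate}[label=\bf(\roman*)]
\item If $n/2$ is a prime power, then in every connected mixed circulant graph on $\ZZ_n$, zero transfer between $0$ and $v$ implies that $v$ is odd.
\item If $n/2$ is not a prime power, then some connected oriented circulant graph on $\ZZ_n$ has zero transfer between $0$ and $2$.
\end{enumerate}
\end{thm}

\begin{proof}
The even residues in $\ZZ_n$ are exactly the elements of odd order, so (i) follows from Theorem~\ref{thm:power}. In (ii), write $n/2=m_1m_2$ with coprime $m_1,m_2>1$. By Proposition~\ref{prop:sum}(i), the pair $(n,n/2)$ is realizable, and the residue $2$ has order $n/2$.
\end{proof}

\begin{ex}
By Theorem~\ref{thm:parity}, the smallest order of a counterexample to the conjecture is $30$. Take $\cC=\{6,9,10,25\}\subseteq\ZZ_{30}$, which generates $\ZZ_{30}$. If $g$ denotes the residue $1$, written multiplicatively, the corresponding orientation is
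\[
f=(1-g^{15})(g^6-g^{-6})+(1+g^{15})(g^{10}-g^{-10}).
\]
The two summands have product zero and are supported on $\gen{g^3}$ and $\gen{g^5}$. So there is zero transfer between $0$ and every $v$ divisible by neither $3$ nor $5$, including $v=2$.
\end{ex}

For squarefree orders, we can prescribe $n$ and $d$ at the same time.

\begin{thm}\label{thm:squarefree}
Let $n$ be squarefree, and let $v\in\ZZ_n$ have order $d>1$. Some connected mixed circulant graph on $\ZZ_n$ has zero transfer between $0$ and $v$ if and only if one of the following holds:
\begin{enumerate}[label=\bf(\roman*)]
\item $d=2$ and $n\ne2$;
\item $d=3$, and $n/3$ is not $1$, $2$ or a Fermat prime;
\item $d$ is composite, and $n$ has at least three prime factors.
\end{enumerate}
The graph can be chosen oriented.
\end{thm}

\begin{proof}
Prime values $d\ge5$ are excluded by Theorem~\ref{thm:prime}. For $d=2$, the order $n=2$ is excluded by Theorem~\ref{thm:orders}, and Lemma~\ref{lem:two} covers the other orders.

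Let $d=3$ and $m=n/3$. Theorem~\ref{thm:power} excludes $m=1,2$, and Theorem~\ref{thm:pq} excludes the Fermat primes. Every other prime $m$ is covered by Lemma~\ref{lem:three}. If $m$ is odd and composite, choose a prime $q\mid m$ and apply Lemma~\ref{lem:three}(i) with $t\equiv-1\pmod q$ and $t\equiv1\pmod{m/q}$. If $m>2$ is even, then $6q\mid n$ for some prime $q\ge5$. The image of $v$ in $\ZZ_{6q}$ has order $3$, because $9\nmid n$. So Lemmas~\ref{lem:three}(ii) and~\ref{lem:lift} apply.

Finally, let $d$ be composite. If $d=n$, the assertion follows from Theorem~\ref{thm:generators} and Lemma~\ref{lem:balance}(i). If $d<n$, then $n$ has at least three prime factors, and Proposition~\ref{prop:sum}(i) applies with $m_3=n/d$.
\end{proof}

\section{Conclusions}

We have determined the orders $n$ of connected mixed circulant graphs with zero transfer (Theorem~\ref{thm:orders}) and the orders $d$ of the elements of their zero transfer sets (Theorem~\ref{thm:differences}). Allowing undirected edges adds no new value of $n$ or $d$ to those attained by oriented graphs. The parity conjecture of Song and Lin is true for $n=2p^a$ and false for every other $n\equiv2\pmod4$ with $n\ge6$ (Theorem~\ref{thm:parity}). The orders $6$, $10$, $14$ and $18$ on which it was tested are all of the first kind.

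\vspace{0.5em}
\noindent\textbf{Future Work:} Prescribed vertices and connection sets

Theorem~\ref{thm:squarefree} lists the realizable pairs $(n,d)$ for squarefree $n$, and Theorem~\ref{thm:generators} lists those with $d=n$. The general list remains open. A first case to consider is $n=p^2m$ and $d=p^2$, with $p$ an odd prime not dividing $m$, where Lemma~\ref{lem:higher} needs a prime factor of $m$ congruent to $1$ modulo $p$. It also remains open to describe all connection sets that realize a given pair.

\end{document}
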